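\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{problem*}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\cpx}{\operatorname{cx}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Fatness]{Ruled 1-Skeleta and a Fatness Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Z04} Ziegler projected products of polygons to obtain convex $4$-polytopes whose fatness approaches $9$. We show that $9$ is not an upper bound: there are rational $4$-polytopes whose fatness approaches $11$ and whose complexity approaches $20$. The construction takes place on a 1-skeleton and its $2$-faces, which we treat as a cross section of a product with an interval.
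\end{abstract}

\maketitle

\section{Introduction}
Let $\cP$ be a convex $4$-polytope other than a simplex, with $f_i$ faces of dimension $i$ and $f_{03}$ incidences between vertices and facets. Its \emph{fatness} and \emph{complexity} are
$$\fat(\cP)=\frac{f_1+f_2-20}{f_0+f_3-10},\qquad \cpx(\cP)=\frac{f_{03}-20}{f_0+f_3-10}.$$
How large these can be is a central unknown in the description of the cone of $f$-vectors of $4$-polytopes \cite{Z02}. Eppstein, Kuperberg, and Ziegler \cite{EKZ} showed that strongly regular $3$-spheres can be arbitrarily fat, and they found polytopes of fatness above $5.048$. In 2004 Ziegler \cite{Z04} constructed polytopes with fatness arbitrarily close to $9$ and complexity arbitrarily close to $16$; see also \cite{SZ}. To our knowledge these values have not been exceeded, and it has been open whether they can be.

Ziegler's examples are projected simple polytopes. McDaniel \cite{M} characterized the 1-skeleta of such projections, and the obstructions to lifting that he found live on the $2$-faces alone. His proof, which builds on Guillemin and Zara \cite{GZ}, presents a 1-skeleton as a cross section of its product with an interval and then modifies it by blow-ups. Our construction resembles this in its use of $2$-faces and of a product with an interval. Our basic object is a 1-skeleton in $\R^4$ with a chosen family of $2$-faces, together with a velocity at each vertex that moves every $2$-face parallel to itself. Convexity is recorded by one affine function for each $2$-face. We call this object a \emph{ruled surface}. A polytope appears only in the last step.

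\begin{theorem}
\label{thm:main}
For every $\eps>0$ there is a rational convex $4$-polytope $\cP$ with
$$\fat(\cP)>11-\eps\qquad\text{and}\qquad \cpx(\cP)>20-\eps.$$
\end{theorem}

Thus $9$ and $16$ are not upper bounds. Theorem \ref{thm:main} does not decide whether fatness is bounded, and that question remains open. The construction also has a consequence in dimension three.

\begin{corollary}
\label{cor:surface}
There are closed polyhedral surfaces in $\R^3$ with convex faces for which the average number of sides of a face is arbitrarily close to $10$, while the average degree of a vertex is arbitrarily large.
\end{corollary}

The proof of Theorem \ref{thm:main} rests on six lemmata. Lemma \ref{lem:interval} turns a closed ruled surface with $V$ vertices, $E$ edges and $F$ faces into polytopes of fatness close to $1+2E/(V+F)$. Lemmata \ref{lem:product} and \ref{lem:close} make closed ruled surfaces out of certain surfaces with boundary, called \emph{blocks}. Lemmata \ref{lem:fold} and \ref{lem:blowup} provide a folding operation and a blow-up. Lemma \ref{lem:block} alternates these two operations to build a block with many edges.

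Several ingredients have precedents. Layering a surface along an interval is how the fat spheres of \cite{EKZ} are made. Our product of blocks is modelled on the deformed products of \cite{AZ,JZ,Z04}, with a block in the place of a polygon. Folding and closing up are variants of the reflection constructions in \cite{MSW,KP}. Without the blow-ups, repeated folding gives the surfaces of type $\{p,4\}$ of McMullen, Schulz, and Wills \cite{MSW}, which R\"orig and Ziegler \cite{RZ} placed in the boundaries of $4$-polytopes. The new step is to open up the vertices of these surfaces so that they can serve as factors in a product. No theorem from these papers is used in the proofs.

The paper has five sections. Section 2 introduces ruled surfaces and blocks. Section 3 contains the four operations on them. In Section 4 we build the block and prove Theorem \ref{thm:main} and Corollary \ref{cor:surface}. Section 5 collects some remarks and problems.

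\section{Ruled Surfaces}
\subsection{Preliminaries}
We write $dn$ for the linear part of an affine function $n$ on $\R^4$.

\begin{definition}
A \emph{surface} $\Sigma$ is a finite simple graph with a set of cycles, called \emph{faces}, such that every vertex lies in a face, every edge lies in one or two faces, and two distinct faces meet in the empty set, in one vertex, or in one edge.
\end{definition}

An edge lying in only one face is a \emph{boundary edge}, and its ends are \emph{boundary vertices}. The other vertices are \emph{inner}. The surface is \emph{closed} if it has no boundary edges. We identify edges and faces with their vertex sets. Note that if both ends of an edge lie in a face, then the edge is an edge of that face.

Suppose that each vertex $b$ is given a \emph{position} $X_b\in\R^4$ and a \emph{velocity} $\delta_b\in\R^4$. Let $S$ be a set of vertices. An affine function $n$ is a \emph{support} of $S$ if
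$$n(X_b)=dn(\delta_b)=0\quad(b\in S),\qquad n(X_b)>0\quad(b\notin S).$$
An affine function $m$ is a \emph{clock} of $S$ if $m(X_b)=0$ and $dm(\delta_b)=1$ for all $b\in S$. Adding a multiple of a support to a clock gives another clock.

\begin{definition}
A \emph{ruled surface} is a surface with positions and velocities for which every face $\varphi$ has a support $n_\varphi$ and a clock $m_\varphi$.
\end{definition}

Velocities in a ruled surface are nonzero, since every vertex lies in a face with a clock.

\subsection{The Product with an Interval}
\begin{lemma}
\label{lem:interval}
Let $\Sigma$ be a closed ruled surface with $V$ vertices, $E$ edges and $F$ faces. There are $4$-polytopes $\cP_k$, $k\geq 2$, each containing a copy of $\Sigma$ in its $2$-skeleton, such that as $k\to\infty$
$$(f_0,f_1,f_2,f_3;f_{03})=k\,(V,\ E+V,\ E+F,\ F;\ 4E)+O(1).$$
\end{lemma}

\begin{proof}
Let $o$ be the barycenter of the points $X_b$. Every face misses some vertex, so we may normalize $n_\varphi(o)=1$ and $m_\varphi(o)=0$. Choose $0=s_0<s_1<\dots<s_k$ and put
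$$X_{b,i}=\frac{X_b+s_i\delta_b+s_i^2o}{1+s_i^2},\qquad
h_{\varphi,i}=n_\varphi-(s_{i-1}+s_i)m_\varphi+s_{i-1}s_i(1-n_\varphi).$$
For $b\in\varphi$ we have
$$h_{\varphi,i}(X_{b,j})=\frac{(s_j-s_{i-1})(s_j-s_i)}{1+s_j^2}.$$
For $b\notin\varphi$ the value is positive, provided $s_k$ is small. Let $\cP_k$ be the convex hull of the points $X_{b,i}$, and name each face of $\cP_k$ by the set of pairs $(b,i)$ whose points it contains. Then $\varphi\times\{i-1,i\}$ is a proper face.

Fix a vertex $b$ and $0<i<k$. Let $J$ be $\{i-1,i\}$ or $\{i,i+1\}$, and let $b\in e\subset\varphi$ with $e$ an edge. Since $\Sigma$ is closed, every edge is an intersection of two faces, and every vertex is an intersection of two edges. Hence all members of the strictly increasing chains
$$b\times i\subset e\times i\subset\varphi\times i\subset\varphi\times J,\qquad
b\times i\subset b\times J\subset e\times J\subset\varphi\times J$$
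are proper faces of $\cP_k$. They must have dimensions $0,1,2,3$.

Consider a complete flag at the vertex $b\times i$ made of faces of these types. If we replace its edge, its $2$-face, or its facet by the only other choice, the result is again made of faces of these types. The flags of a vertex figure are connected by such replacements. So we have listed all faces containing $b\times i$. Every other face is a subset of the layers $0$ and $k$, and there are at most $4^V$ of those. The counts follow, because the faces of $\Sigma$ have $2E$ vertices in total.
\end{proof}

In particular
\begin{equation}
\label{eq:limits}
\fat(\cP_k)\to 1+\frac{2E}{V+F},\qquad \cpx(\cP_k)\to\frac{4E}{V+F}.
\end{equation}

\subsection{Blocks}
Use coordinates $(\tau,Y)=(\tau,Y_1,Y_2,Y_3)$ on $\R^4$. Write $\nabla n=(\nabla_1n,\nabla_2n,\nabla_3n)$ for the gradient of $n$ in the variables $Y$.

\begin{definition}
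A \emph{block} is a ruled surface with nonempty boundary whose boundary edges are divided into two perfect matchings $\cA$ and $\cC$ of the boundary vertices, such that the following hold.
\begin{enumerate}[{B}1.]
\item Every face has $\nabla_2n_\varphi>0$ and $\nabla_3n_\varphi>0$.
\item Every boundary vertex $b$ has $d\tau(\delta_b)\neq0$, and has a support $n_b$ with $\nabla n_b=(1,0,0)$.
\item Every $a\in\cA$ has a support $n_a$ with $\nabla_2n_a>0=\nabla_3n_a$. Every $c\in\cC$ has a support $n_c$ with $\nabla_3n_c>0=\nabla_2n_c$.
\end{enumerate}
If the block has $D$ boundary vertices, $I$ inner vertices, $E$ edges and $F$ faces, its \emph{weight} is
$$\wt(\Sigma)=\frac{E}{I+F+D/4}.$$
\end{definition}

We record two consequences. First, a block has clocks
\begin{equation}
\label{eq:clocks}
m_b,\ m_a,\ m_c\qquad\text{with}\qquad \nabla m_b=0,\quad \nabla_3m_a=0,\quad \nabla_2m_c=0.
\end{equation}
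For a boundary vertex take $m_b=(\tau-\tau(X_b))/d\tau(\delta_b)$. For a boundary edge in the face $\varphi$, subtract a multiple of $n_\varphi$ from $m_\varphi$.

Second, if $e=b\bar b$ is a boundary edge, then
\begin{equation}
\label{eq:parallel}
\delta_b-\delta_{\bar b}\in\R\,(X_b-X_{\bar b}).
\end{equation}
Indeed, both differences are killed by the three independent forms $dn_e$, $dn_\varphi$, $dm_\varphi$, and $X_b\neq X_{\bar b}$ by B2.

\section{Constructions}
\subsection{Products}
Let $\Sigma$ and $\Sigma'$ be blocks. We define a surface $\Sigma\otimes\Sigma'$. Its vertices are the pairs $(b,b')$ in which at least one entry is a boundary vertex. Its edges are the $e\times b'$ and $b\times e'$, where $e,e'$ are edges and $b,b'$ are boundary vertices. Its faces are
$$\varphi\times b',\qquad b\times\varphi',\qquad c\times a'\quad(c\in\cC,\ a'\in\cA'),$$
again with $b,b'$ boundary vertices. The faces $c\times a'$ are pairwise disjoint quadrilaterals, and the axioms of a surface follow from those for the factors.

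The boundary edges are the $a\times b'$ with $a\in\cA$, and the $b\times c'$ with $c'\in\cC'$. These form the two matchings, in that order. Marking the counts for the product with two primes, we have $D''=DD'$ and
\begin{equation}
\label{eq:counts}
\frac{I''}{D''}=\frac ID+\frac{I'}{D'},\qquad
\frac{E''}{D''}=\frac ED+\frac{E'}{D'},\qquad
\frac{F''}{D''}=\frac FD+\frac{F'}{D'}+\frac14.
\end{equation}

\begin{lemma}
\label{lem:product}
The surface $\Sigma\otimes\Sigma'$ has positions and velocities that make it a block.
\end{lemma}

\begin{proof}
Let $b$ be a boundary vertex of either factor and let $\xi\in\R^3$. Since $d\tau(\delta_b)\neq0$, there is a unique affine function $n_b(\xi)$ that has gradient $\xi$, vanishes at $X_b$, and has derivative zero along $\delta_b$. The set $K_b$ of those $\xi$ for which $n_b(\xi)$ supports $b$ is an open cone containing $(1,0,0)$.

\emph{A linear map.} Choose $\eta>0$ so small that $(1,0,\eta)\in K_b$ for all boundary vertices $b$ of $\Sigma$, and $\eta\nabla_1n_c<\nabla_3n_c$ for all $c\in\cC$. Choose $M$ so large that
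$$u(\xi)=\eta\xi_1+M\xi_2-\xi_3$$
is positive at every $\nabla n_\varphi$ and every $\nabla n_a$ of $\Sigma$. Note that $u(\nabla n_c)<0$. Put $G\xi=(L_1u(\xi),L_2\xi_2,\xi_3)$. If $L_2$ is large, and $L_1$ is large compared with $L_2$, then the following hold.
\begin{enumerate}[(i)]
\item $G^{-1}\xi\in K_b$ for all boundary vertices $b$ of $\Sigma$, whenever $\xi$ is one of the $\nabla n_{\varphi'}$ or $\nabla n_{c'}$.
\item $G\xi\in K_{b'}$ for all boundary vertices $b'$ of $\Sigma'$, whenever $\xi$ is one of the $\nabla n_\varphi$, $\nabla n_a$ or $\nabla n_b$.
\item If $c\subset\varphi$ and $a'\subset\varphi'$, the system
$$G(\nabla n_c+t\nabla n_\varphi)=\lambda\nabla n_{a'}+\mu\nabla n_{\varphi'}$$
is nonsingular, and its solution has $t,\lambda,\mu>0$.
\end{enumerate}
In (i), $G^{-1}\xi$ tends to $(\xi_3/\eta)(1,0,\eta)$. In (ii), the direction of $G\xi$ tends to $(1,0,0)$. For (iii), divide the first equation by $L_1$ and let $L_1\to\infty$. The limiting system is triangular. Its first equation gives $t=-u(\nabla n_c)/u(\nabla n_\varphi)>0$, and its third gives $\mu>0$. Neither value depends on $L_2$, so the second equation gives $\lambda>0$ when $L_2$ is large.

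\emph{Positions and velocities.} For small $\eps>0$ and each vertex $b$ of $\Sigma$ put
$$\Lambda_b(\tau,Y)=X_b+\eps\tau\delta_b+\eps^2(0,G^{T}Y).$$
Let $X_{(b,b')}=\Lambda_b(X_{b'})$ and $\delta_{(b,b')}=\eps^{-1}d\Lambda_b(\delta_{b'})$. Every affine function $n$ satisfies
\begin{equation}
\label{eq:pull}
n\circ\Lambda_b=n(X_b)+\eps\,dn(\delta_b)\,\tau+\eps^2(G\nabla n)\cdot Y.
\end{equation}
As $\eps\to0$ we have $X_{(b,b')}\to X_b$. Also $d\tau(\delta_{(b,b')})=d\tau(\delta_b)\,d\tau(\delta_{b'})$, which is nonzero at boundary vertices.

\emph{The sets $b\times S'$.} Let $b$ be a boundary vertex, and let $S'$ be a face of $\Sigma'$ or an edge in $\cC'$. The map $\Lambda_b$ is invertible, so we may define $n$ by $n\circ\Lambda_b=\eps^2n_{S'}$. By \eqref{eq:pull} we have $\nabla n=G^{-1}\nabla n_{S'}$, and $n\to n_b(\nabla n)$ as $\eps\to0$. By (i), $n$ is positive at all vertices whose first entry is not $b$. So $n$ supports $b\times S'$, and it has the signs required by B1 or B3. A clock is defined by $m\circ\Lambda_b=\eps m_{S'}$.

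\emph{The sets $S\times b'$.} Let $b'$ be a boundary vertex, and let $S$ be a face of $\Sigma$, an edge in $\cA$, or a boundary vertex. In the last two cases take $m_S$ from \eqref{eq:clocks}. Put $n=n_S+\eps\alpha m_S+\eps^2\beta$. For every $b\in S$,
$$\eps^{-2}\,n\circ\Lambda_b=\beta+\alpha\tau+\xi\cdot Y,\qquad \xi=G(\nabla n_S+\eps\alpha\nabla m_S).$$
Since $d\tau(\delta_{b'})\ne0$, we can solve for $\alpha$ and $\beta$, bounded as $\eps\to0$, so that this function equals $n_{b'}(\xi)$. By (ii) it supports $b'$. As $n\to n_S$, the function $n$ supports $S\times b'$. It satisfies B1, B3 or B2, by \eqref{eq:clocks}. The function $m_S\circ\Lambda_b$ is the same for all $b\in S$. So $dm_S(\delta_{(b,b')})=d\tau(\delta_{b'})+O(\eps)$ is nonzero and independent of $b\in S$, and rescaling and shifting $m_S$ gives a clock.

\emph{The quadrilaterals.} Let $c=b\bar b\subset\varphi$ and $a'=b'\bar b'\subset\varphi'$. We look for
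$$n=n_c+tn_\varphi+\eps\alpha m_\varphi+\eps^2\beta\qquad\text{with}\qquad
\eps^{-2}\,n\circ\Lambda_b=\lambda n_{a'}+\mu n_{\varphi'}.$$
By \eqref{eq:pull} these are five linear equations in $t,\alpha,\beta,\lambda,\mu$. By (iii) they are nonsingular at $\eps=0$, with $t,\lambda,\mu>0$, and so the same is true for small $\eps$. We have $n\circ\Lambda_b=n\circ\Lambda_{\bar b}$, and $n$ tends to a support of $c$. Hence $n$ supports $c\times a'$ and satisfies B1.

It remains to find a clock for $c\times a'$. By \eqref{eq:parallel} the edges $c\times b'$ and $c\times\bar b'$ are parallel, so the four vertices lie in a plane $\Pi$. Again by \eqref{eq:parallel}, their velocities are congruent modulo the direction of $\Pi$. Consider the supports of $\varphi\times b'$ and $b\times\varphi'$. Each vanishes on one edge of the quadrilateral at $(b,b')$ and not on the other, so their linear parts are independent on $\Pi$. Both kill the nonzero vector $\delta_{(b,b')}$. Hence that vector is not parallel to $\Pi$, and a clock exists.
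\end{proof}

\subsection{Closing a Block}
\begin{lemma}
\label{lem:close}
From a block with counts $D,I,E,F$ one obtains a closed ruled surface with $4(I+D)$ vertices, $4(E+D)$ edges and $4F+3D$ faces.
\end{lemma}

\begin{proof}
Let $M$ exceed all coordinates of all vertices. Let $g_2$ and $g_3$ be the reflections in the hyperplanes $Y_2=M$ and $Y_3=M$, and take the four images of the block under the group they generate. Add the quadrilaterals $a\cup g_3a$ for $a\in\cA$ and $c\cup g_2c$ for $c\in\cC$, together with their images. For each boundary vertex $b$ add the quadrilateral $b,\ g_2b,\ g_2g_3b,\ g_3b$. This is a closed surface with the stated counts.

For an affine function $n$ we have $n(g_jX)=n(X)+2(M-Y_j(X))\nabla_jn$. So by B1--B3 the functions $n_\varphi$, $n_a$, $n_c$ and $n_b$ support $\varphi$, $a\cup g_3a$, $c\cup g_2c$ and the orbit of $b$, respectively. The functions $m_\varphi$ and those in \eqref{eq:clocks} are clocks for these faces. The remaining faces are images of these.
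\end{proof}

\subsection{Folding}
From now on we use coordinates $(\tau,y,w,z)$. The \emph{shadow} of a point or vector is its projection to the $(\tau,y)$-plane. Fix the vector $\nu=(0,1,0,1)$.

\begin{definition}
A ruled surface, with some of its boundary edges \emph{marked}, is \emph{upright} if the following hold.
\begin{enumerate}[{U}1.]
\item Every face has $\partial_zn_\varphi>|\partial_wn_\varphi|$ and $dn_\varphi(\nu)>0$, and the forms $dn_\varphi$, $dm_\varphi$ are independent on the $(w,z)$-plane.
\item Every marked edge $e$ has a support $n_e$ with $\partial_zn_e=0$, $\partial_wn_e\neq0$ and $dn_e(\nu)>0$.
\end{enumerate}
The \emph{sign} of a marked edge is the sign of $\partial_wn_e$.
\end{definition}

Let $\Sigma$ be upright. Let $\ell$ be an affine function that is nonzero at every vertex, is positive on the marked edges, and changes sign on exactly two edges of every face. The \emph{fold} of $\Sigma$ along $\ell$ is the following surface. It has two vertices $b^+,b^-$ for each $b$ with $\ell(X_b)>0$, and one vertex $[e]$ for each edge $e$ on which $\ell$ changes sign. Each face $\varphi$ gives two faces $\varphi^\pm$. They are obtained by replacing each positive vertex $b$ by $b^\pm$, and the negative part of the cycle by a \emph{new edge} $[e][e']$. The two copies of a marked edge are marked.

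\begin{lemma}
\label{lem:fold}
For all small $\eps>0$, and all $\eta>0$ small enough in terms of $\eps$, the fold has an upright structure in which marked edges keep their signs and the following hold.
\begin{enumerate}[(a)]
\item The positions do not depend on $\eta$. The point $X_{[e]}$ is the zero of $\ell$ on $e$. The points $X_{b^\pm}$ lie on the line $X_b+\R\delta_b$, on opposite sides of $X_b$, and tend to $X_b$ as $\eps\to0$.
\item If $b$ is the positive end of $e$, then $\delta_{[e]}$ tends to a positive multiple of $X_b-X_{[e]}$ as $\eta\to0$.
\item The forms $dn_{\varphi^+}$ and $dn_{\varphi^-}$ are independent on the $(w,z)$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $dn_\varphi(\nu)=dn_e(\nu)=1$ and $dm_\varphi(\nu)=0$. Let $X_{b^\pm}=X_b+s\delta_b$, where $s$ solves $s=\pm\eps\ell(X_b+s\delta_b)$. Put
$$m_{\varphi^\pm}=\eps\ell\mp m_\varphi,\qquad n_{\varphi^\pm}=n_\varphi+\eta\,m_{\varphi^\pm}.$$
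With $\rho=1+\eps\eta\,d\ell(\nu)$, and with $b$ the positive end of $e$ in the second formula, put
$$\delta_{b^\pm}=\mp\frac{\rho\,\delta_b}{1\mp\eps\,d\ell(\delta_b)}-\eta\nu,\qquad
\delta_{[e]}=\frac{\rho\,(X_b-X_{[e]})}{\eps\,\ell(X_b)}-\eta\nu.$$

At each vertex of $\varphi^\pm$ we have $n_\varphi=m_{\varphi^\pm}=0$, $dm_{\varphi^\pm}(\delta)=1$ and $dn_\varphi(\delta)=-\eta$. Hence $m_{\varphi^\pm}$ is a clock, and $n_{\varphi^\pm}$ vanishes as required. At $b^\mp$ with $b\in\varphi$, the function $n_{\varphi^\pm}$ equals $2\eps\eta\,\ell>0$. At all remaining vertices $n_\varphi$ is positive for small $\eps$, and so $n_{\varphi^\pm}$ is positive for small $\eta$.

For a marked edge $e\subset\varphi$ put
$$n_{e^\pm}=n_e+\eta\bigl(m_{\varphi^\pm}-\kappa(n_\varphi-n_e)\bigr),$$
with $\kappa$ chosen so that the $z$-coefficient vanishes. For $b\in e$, the function $n_\varphi-n_e$ vanishes at $X_b$, and its linear part kills $\delta_b$ and $\nu$. So the same computation shows that $n_{e^\pm}$ supports $e^\pm$.

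The inequalities and the independence in U1 and U2 persist for small $\eps$ and $\eta$. Statements (a) and (b) are clear from the formulas. For (c), note that $n_{\varphi^+}$ and $n_{\varphi^-}$ span the same space as $n_\varphi+\eps\eta\ell$ and $m_\varphi$.
\end{proof}

\subsection{Blow-Up}
Let $v$ be an inner vertex of an upright surface, lying in four edges and four faces. Suppose that $N$ is an affine function of $(\tau,y)$ alone, with $\partial_yN>0$, that vanishes at $X_v$ and is positive at all other vertices. For a vector $u$ with $dN(u)>0$ put
$$\pi(u)=\frac{(d\tau(u),\,dw(u))}{dN(u)}\in\R^2.$$
The directions of the four edges leaving $v$ give four points of $\R^2$, and the four faces give segments between them. We allow changes of coordinates in $\R^2$ of the form $(t,h)\mapsto(\pm t+c_1,\ \pm h+c_2t+c_3)$. We call $v$ a \emph{dart} if, in suitable such coordinates, the segments are $AP$, $PB$, $BQ$, $QA$, where
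$$A=(-\alpha,0),\quad B=(\beta,0),\quad P=(p,h_P),\quad Q=(q,h_Q),$$
$$0<\alpha<p,\qquad 0<\beta<p<q,\qquad h_P>0>h_Q.$$

To \emph{blow up} $v$, we delete it and insert an octagon of marked boundary edges
$$A,\ P,\ S,\ B,\ T,\ Q,\ U',\ U.$$
The four edges that ended at $v$ now end at $A,B,P,Q$. The corners of the four faces at $v$ are replaced by the paths $AP$, $PSB$, $BTQ$ and $QU'UA$. The result is a surface.

\begin{lemma}
\label{lem:blowup}
Let $v$ be a dart. There is a neighborhood $W$ of $(0,0)$, depending only on $A,B,P,Q$, with the following property. If $dN(\delta_v)>0$ and $\pi(\delta_v)\in W$, then the blow-up is upright, and the signs of the edges alternate around the octagon. The new vertices can be placed in the old faces, arbitrarily close to $X_v$, and all other data are unchanged.
\end{lemma}

\begin{proof}
We first solve a problem in the plane. Write the lines $AP$, $BP$, $BQ$, $AQ$ as
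$$h=k_1(t+\alpha),\quad h=k_2(t-\beta),\quad h=-k_3(t-\beta),\quad h=-k_4(t+\alpha),$$
with all $k_i>0$. Choose $S$ on $BP$ and $T$ on $BQ$, with $t$-coordinates $s$ and $r$ satisfying $\max(\alpha,\beta)<s<p<r<q$. Choose $U$ and $U'$ on $AQ$, very close to $A$, with $t$-coordinates $-\alpha<u<u'<0$. The points in order of increasing $t$ are $A,U,U',B,S,P,T,Q$.

For small $\theta>0$ put $K=sp+\theta k_2\beta$ and $K'=rq+\theta k_3\beta$, and note that $K>\alpha^2$. Put $\sigma=(K+\alpha u)/(k_4\alpha)$ and $\sigma'=(K'-u'q)/(k_4\alpha)$, both of which are positive. Define
\begin{align*}
f_{AP}&=(t+\alpha)(t+K/\alpha)-(p+K/\alpha)h/k_1,\\
f_{PS}&=(t-s)(t-p)+\theta\bigl(h-k_2(t-\beta)\bigr),\\
f_{SB}&=t(t-\beta)-sh/k_2,\\
f_{BT}&=t(t-\beta)+rh/k_3,\\
f_{TQ}&=(t-r)(t-q)-\theta\bigl(h+k_3(t-\beta)\bigr),\\
f_{QU'}&=(t-u')(t-q)+\sigma'\bigl(h+k_4(t+\alpha)\bigr),\\
f_{U'U}&=(t-u)(t-u')-\theta\bigl(h+k_4(t+\alpha)\bigr),\\
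f_{UA}&=(t+\alpha)(t-u)+\sigma\bigl(h+k_4(t+\alpha)\bigr).
\end{align*}
Each function has the form $t^2+(\text{affine})$ and vanishes at the two points that name it. The coefficients of $h$ alternate in sign. We claim that each function is positive at the other six points.
\begin{itemize}
\item For $f_{PS}$, $f_{TQ}$ and $f_{U'U}$ this holds for small $\theta$, since the two points are consecutive in the order by $t$.
\item For $f_{UA}$ the two points are again consecutive, and all eight points lie on or above the line $AQ$.
\item The function $f_{SB}$ is positive at $A,U,U',T,Q$, where $t(t-\beta)>0$ and $h\leq0$. At $P$ it equals $(p-\beta)(p-s)$.
\item The function $f_{BT}$ is positive at $A,S,P$, where $t(t-\beta)>0$ and $h\geq0$. Hence it is positive at $U$ and $U'$, which are close to $A$. At $Q$ it equals $(q-\beta)(q-r)$.
\item The function $f_{AP}$ is positive at $U,U',B,T,Q$, where $t>-\alpha>-K/\alpha$ and $h\leq0$. On the line $BP$ it equals $(p-t)(t^*-t)$ for some $t^*$. Evaluating at $B$ gives
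$$(p-\beta)(t^*-\beta)=(\alpha+\beta)(\beta+K/\alpha)>K>(p-\beta)(s-\beta).$$
So $t^*>s$, and the value at $S$ is positive.
\item The function $f_{QU'}$ is positive at $A$ and $U$. The points $B,S,P,T$ lie on or above the line $BQ$ and have $\beta\le t\leq r$. At these points
$$\sigma'\bigl(h+k_4(t+\alpha)\bigr)\ \geq\ \sigma'k_4(\alpha+\beta)\frac{q-t}{q-\beta}\ >\ (r-u')(q-t)\ \geq\ (t-u')(q-t).$$
\end{itemize}
This proves the claim.

Let $O=\pi(\delta_v)$. We also need the following property.
\begin{equation}
\label{eq:agree}
\text{At each of $A,B,P,Q$, the two functions vanishing there agree at $O$.}
\end{equation}
If $O=(0,0)$ this holds, with common values $K,0,K,K'$ respectively. For $O$ near $(0,0)$, add to each of $f_{UA}$, $f_{SB}$, $f_{PS}$, $f_{TQ}$ a small multiple of an affine function that vanishes on the line through its two points. None of these lines passes through $(0,0)$, so we can restore \eqref{eq:agree} while keeping all signs. This defines $W$.

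Now return to $\R^4$, and translate $X_v$ to the origin so that $N$ is linear. There are linear forms $\mathbf t$ and $\mathbf h$ with $\pi=(\mathbf t/N,\mathbf h/N)$. Here $\mathbf t$ depends only on the shadow, and $\mathbf h$ is $\pm w$ plus a function of the shadow. For each of the eight points $Z=(t,h)$, let $u_Z$ be the vector in the corresponding edge or face at $v$ with $N(u_Z)=1$ and $\pi(u_Z)=Z$. For small $\kappa>0$ and much smaller $\vartheta>0$ put
$$X_Z=\frac{\vartheta}{1-\kappa t^2}\,u_Z.$$
To each of our functions $f=t^2+f_0+f_1t+f_2h$ assign
$$n_f=\frac{N-\vartheta}{\kappa}+f_0N+f_1\mathbf t+f_2\mathbf h.$$
Then $n_f(X_Z)=N(X_Z)f(Z)$, so $n_f$ has the required signs on the octagon. It is positive at all other vertices, and $dn_f(\nu)>0$, because the term $N/\kappa$ dominates. Also $\partial_zn_f=0$ and $\partial_wn_f=\pm f_2$.

It remains to choose the velocities. If $f(Z)=0$, then
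$$dn_f(u_Z)=\kappa^{-1}-t_Z^2\neq0,\qquad dn_f(\delta_v)=N(\delta_v)\bigl(\kappa^{-1}+f(O)-t_O^2\bigr).$$
For $Z\in\{A,B,P,Q\}$, property \eqref{eq:agree} therefore gives a single number $\mu$ for which both forms $dn_f$ at $Z$ kill $\delta_Z=\delta_v+\mu u_Z$. Each of $S,T,U,U'$ lies in just one face. On the plane of that face the two forms $dn_f$ at the vertex are independent, since each $n_f$ vanishes at a neighbor where the other is positive. So we can add to $\delta_v$ a vector parallel to the face to get a velocity that both forms kill.

In every case $\delta_Z-\delta_v$ is parallel to each face containing $Z$. Hence the old supports and clocks vanish, and have the correct derivatives, at the new vertices where they should. The support of a face at $v$ that does not contain $Z$ is positive at $X_Z$. The other old supports are positive at $X_v$, and so at $X_Z$ for small $\vartheta$.
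\end{proof}

\section{Application: Fat 4-Polytopes}
\subsection{A Heavy Block}
\begin{lemma}
\label{lem:block}
For every $d\geq2$ there is a block with $F=2^{d+1}$ faces and with
$$I=F/2,\qquad D=2(d-1)F,\qquad E=(5d-3)F/2.$$
Its weight is $(5d-3)/(d+2)$.
\end{lemma}

\begin{proof}
Choose a convex polygon in the $(\tau,y)$-plane with sides $0,1,\dots,d$ in cyclic order. Let side $0$ be horizontal and on top, and let sides $1,\dots,d$ form the graph of a convex function, with side $1$ of negative slope and side $2$ of positive slope. Let $\bar\ell_j$ be an affine function that vanishes on side $j$ and is positive inside. Then $\partial_y\bar\ell_j>0$ for $j\geq1$.

Let $\Delta_{-1}$ be a generic triangle whose interior contains the triangle $\{\bar\ell_0,\bar\ell_1,\bar\ell_2\geq0\}$. Put $\Delta_j=\Delta_{j-1}\cap\{\bar\ell_j\geq0\}$. The line $\bar\ell_j=0$ misses the corners of $\Delta_{j-1}$, and for $j\geq2$ it crosses sides $j-1$ and $0$.

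We construct upright surfaces $\Sigma_j$ with $2^{j+1}$ faces. Each face will have one edge for each side of $\Delta_j$. At each corner it will have a single vertex, except at the corners between sides $i-1$ and $i$ for $2\le i\le j$, where it will have a path along an octagon. The shadow of each vertex will be as close as we like to the corresponding corner.

Let $\Sigma_{-1}$ be the triangle $\Delta_{-1}$ in the plane $w=z=0$, with all velocities $(0,0,1,0)$, support $z$, clock $w$, and no marked edges. Given $\Sigma_{j-1}$, fold it along
$$\ell_j=\bar\ell_j-\gamma_j\bigl(z+(-1)^jw\bigr),$$
where $\gamma_j>0$ is small. If the shadows in $\Sigma_{j-1}$ are close enough to the corners, then Lemma \ref{lem:fold} applies. For $j=0,1$ the fold is $\Sigma_j$. For $j\geq2$ we obtain $\Sigma_j$ by blowing up, in the fold, every vertex $v=[e]$ for which $e$ belongs to side $j-1$. In either case $\ell_j\geq0$ at all vertices of $\Sigma_j$, and $\ell_j=0$ on the edges of side $j$. We must check that Lemma \ref{lem:blowup} applies to $v$.

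\emph{The function $N$.} Let $\varphi,\psi$ be the two faces of $\Sigma_{j-1}$ containing $e$. By U1, the $(w,z)$-part of $n_\varphi+n_\psi$ is a positive combination of $z+w$ and $z-w$. So there are $\mu,\mu'>0$ such that
$$N=n_\varphi+n_\psi+\mu\ell_{j-1}+\mu'\ell_j$$
depends only on $(\tau,y)$. We have $\partial_yN=dN(\nu)>0$, since $\gamma_{j-1}$ and $\gamma_j$ are small. Each of the four terms is nonnegative at the cut points and at the vertices where $\ell_j>0$, and all four vanish only at $X_v$. Hence for small $\eps$ the function $N$ is positive at every vertex of the fold other than $v$. Note that $N$ does not depend on $\eps$ or $\eta$.

\emph{The vertex $v$ is a dart.} Let $b$ be the positive end of $e$, and put $u_0=X_b-X_v$. Two edges at $v$ go to $b^+$ and $b^-$; call their images under $\pi$ the points $A$ and $B$. The other two are the new edges in $\varphi$ and $\psi$, with directions $u_\varphi$ and $u_\psi$; call their images $P$ and $Q$. The four faces at $v$ join each of $A,B$ to each of $P,Q$. By Lemma \ref{lem:fold}(a), the point $\pi(u_0)$ is a proper convex combination of $A$ and $B$. We take it as the origin. We make four observations.
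\begin{enumerate}[(1)]
\item \emph{$A$ and $B$ have different $t$-coordinates.} The vectors $u_0$ and $\delta_b$ are independent, as $dm_\varphi$ shows, and both are killed by $dn_\varphi$ and $dn_\psi$. These forms are independent on the $(w,z)$-plane, by Lemma \ref{lem:fold}(c) at the previous step. So the shadows of $u_0$ and $\delta_b$ are independent.
\item \emph{$P$ and $Q$ lie strictly on opposite sides of the line $AB$.} The function $n_\varphi/\partial_zn_\varphi-n_\psi/\partial_zn_\psi$ does not depend on $z$. It vanishes at $v$ and $b^\pm$, decreases along $u_\varphi$, and increases along $u_\psi$.
\item \emph{$P$ and $Q$ have different $t$-coordinates.} Otherwise we could scale $u_\varphi$ and $u_\psi$ by positive factors so that $u=u_\varphi-u_\psi$ lies in the $(w,z)$-plane. Then $dn_\varphi(u)<0<dn_\psi(u)$. But $d\ell_j(u)=0$, so $z+(-1)^jw$ vanishes on $u$. By U1, $dn_\varphi(u)$ and $dn_\psi(u)$ then have the same sign, a contradiction.
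\item \emph{The $t$-coordinates of $P$ and $Q$ are nonzero and have the same sign.} The shadows of $u_\varphi$ and $u_\psi$ point almost along side $j$, and that of $u_0$ points almost along side $j-1$. On the half-plane $dN>0$, the coordinate $t$ is a monotone function of the angle.
\end{enumerate}
As $\eps\to0$, the points $A$ and $B$ tend to the origin, while $P$ and $Q$ stay fixed. So for small $\eps$, after relabelling and changing coordinates, $v$ is a dart.

Now fix $\eps$. By Lemma \ref{lem:fold}(b), for small $\eta$ we have $dN(\delta_v)>0$ and $\pi(\delta_v)\in W$. So Lemma \ref{lem:blowup} applies. We blow up these vertices one at a time. If each octagon is small enough, the functions $N$ for the remaining vertices stay positive on it. This completes the construction of $\Sigma_j$.

\emph{The surface $\Sigma_d$ is a block.} The edges of the initial triangle are gone after the fold along $\ell_2$. So the boundary of $\Sigma_d$ is a disjoint union of marked octagons with alternating signs. Let $\cA$ and $\cC$ consist of the negative and the positive edges.

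Let $b$ be a boundary vertex. A positive combination of the supports of its two marked edges has no $w$-term. This combination supports $b$, depends only on $(\tau,y)$, and has a positive $y$-coefficient, which we scale to $1$. Call it $n_b$. If $d\tau(\delta_b)$ were zero, then $n_b$, the support of a marked edge, and the support of a face would show in turn that the $y$-, $w$- and $z$-components of $\delta_b$ vanish. This is impossible.

Now set $y=Y_1$, $w=Y_3-Y_2$ and $z=Y_2+Y_3$, so that $\nabla_2=\partial_z-\partial_w$ and $\nabla_3=\partial_z+\partial_w$. Then U1 gives B1, and we have just proved B2. The support of an edge in $\cA$ has $\nabla_2>0>\nabla_3$. Adding a positive multiple of the support of its face makes $\nabla_3=0$. The edges in $\cC$ are treated symmetrically, and B3 follows.

\emph{The counts.} Each face has $d+1$ edges that it shares with another face. It has two inner vertices, at the ends of side $0$, and each of these lies in four faces. It meets $d-1$ octagons, and each octagon meets four faces. Therefore $I=F/2$ and $D=8(d-1)F/4$, and $E=(d+1)F/2+D$. The formula for the weight follows.
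\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We recall the statement.
\begin{theorem1*}
For every $\eps>0$ there is a rational convex $4$-polytope $\cP$ with $\fat(\cP)>11-\eps$ and $\cpx(\cP)>20-\eps$.
\end{theorem1*}

\begin{proof}
Let $\Sigma$ be the block of Lemma \ref{lem:block}, with counts $D,I,E,F$. Form the product of $r$ copies of $\Sigma$ by Lemma \ref{lem:product}, and close it up by Lemma \ref{lem:close}. By \eqref{eq:counts}, the resulting closed ruled surface has counts
\begin{equation}
\label{eq:final}
(V_r,E_r,F_r)=4rD^{r-1}\bigl((I,\ E,\ F+D/4)+O(1/r)\bigr).
\end{equation}
Thus $E_r/(V_r+F_r)\to\wt(\Sigma)$ as $r\to\infty$. By Lemma \ref{lem:interval} and \eqref{eq:limits}, there are $4$-polytopes whose fatness and complexity are simultaneously as close as we like to
$$1+2\wt(\Sigma)=\frac{11d-4}{d+2}\qquad\text{and}\qquad 4\wt(\Sigma)=\frac{20d-12}{d+2}.$$
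Now let $d\to\infty$.

Every step of the construction either chooses parameters in an open set or applies rational operations to earlier data. So all coordinates can be taken to be rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
By Lemma \ref{lem:interval}, the closed surface with counts \eqref{eq:final} is a subcomplex of the boundary of a $4$-polytope. The proof of that lemma lists all faces at each of its vertices. Since vertex figures are connected, the faces of the surface around a vertex form a single cycle, so the surface is a $2$-manifold. A Schlegel diagram embeds it in $\R^3$ with convex faces. As $r\to\infty$, the average number of sides $2E_r/F_r$ tends to $2(5d-3)/(d+1)$, and the average degree $2E_r/V_r$ tends to $2(5d-3)$. Let $d\to\infty$.
\end{proof}

\section{Concluding Remarks}
The counts of a single $n$-gon are $I=0$, $F=1$ and $E=D=n$, and the corresponding weight tends to $4$. This accounts for the values $9$ and $16$ in \cite{Z04}. In general a block has $D$ boundary edges, so its weight exceeds $4$ exactly when it has more than $4(I+F)$ edges lying in two faces. In Lemma \ref{lem:block} the folds supply these edges, and the blow-ups keep $I$ small. The weight exceeds $4$ as soon as $d\geq12$.

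In our examples the ratio $f_0:f_1:f_2:f_3$ approaches $0:5:6:1$. For the dual polytopes it approaches $1:6:5:0$. We have no reason to think that $11$ is optimal. The proof of Theorem \ref{thm:main} applies to any block, so a positive answer to the following would show that fatness is unbounded.

\begin{problem*}
Are there blocks of arbitrarily large weight?
\end{problem*}

By Lemma \ref{lem:interval}, it would also suffice to find closed ruled surfaces in which the average degree and the average number of sides are both arbitrarily large. Each such surface embeds in $\R^3$, which suggests a weaker problem.

\begin{problem*}
Can the number $10$ in Corollary \ref{cor:surface} be replaced by an arbitrarily large number?
\end{problem*}

\end{document}
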